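\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\skey}{s_{\mathrm{key}}}

\title{The Worst-Case Size of Armstrong Relations\\ for Functional Dependencies and Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Armstrong relation for a set of functional dependencies is a table that
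satisfies the consequences of these dependencies and no other functional
dependency. Let $s(n)$ be the least number such that every set of dependencies
on $n$ attributes has an Armstrong relation with at most $s(n)$ rows, and put
$B=\binom{n}{\lfloor n/2\rfloor}$. In 1983 and 1984, Demetrovics and Gyepesi,
and Beeri, Dowd, Fagin and Statman, showed that $s(n)$ lies between $B/n^2$ and
$(1+o(1))B$. This left its order of magnitude open.

In this paper, we show that neither bound is tight and that
$s(n)=\Theta(B/(n\log n))$. The same order is obtained when only the minimal
keys of the table are prescribed. For the upper bound, we find dense
hypergraphs inside every large family of meet-irreducible closed sets and
realize their edges by a random process that packs cliques of logarithmic
size. For the lower bound, we exclude a sparse random family of sets on every
level of the lower half of the Boolean lattice. This forces the largest
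agreements between rows to have a description with $O(n\log n)$ bits per row.
\end{abstract}

\section{Introduction}

In a table whose columns are indexed by a set $\Omega$ of $n$ attributes, the
\emph{functional dependency} $A\to b$ holds if any two rows that agree on all
attributes in $A\subseteq\Omega$ also agree on $b\in\Omega$.
Armstrong~\cite{Arm} showed that for every set $\Sigma$ of such dependencies
there is a single table in which precisely the consequences of $\Sigma$ hold.
These tables are now called \emph{Armstrong relations}, or \emph{matrix
representations} of the closure operation defined by $\Sigma$. They allow a
database designer to inspect an example in place of a list of
constraints~\cite{MR}, and so it matters how many rows they need.

Let $s(n)$ be the maximum, over all $\Sigma$ on $n$ attributes, of the least
number of rows of an Armstrong relation for $\Sigma$. With
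$B=\binom{n}{\lfloor n/2\rfloor}$, Demetrovics and Gyepesi~\cite{DG} and
Beeri, Dowd, Fagin and Statman~\cite{BDFS} proved that
\begin{equation}\label{eq:old}
   \frac{B}{n^2}\ \le\ s(n)\ \le\ (1+o(1))\,B .
\end{equation}
The upper bound spends one row on each meet-irreducible closed set, and these
sets are counted by a theorem of Kleitman~\cite{Kle}. The lower bound compares
the number of tables with the number of closure operations. A similar gap
arises for the quantity $\skey(n)$, in which only the minimal keys of the table
are prescribed; every non-empty antichain can occur as the family of minimal
keys~\cite{Dem}. Much sharper results are known for particular closure
operations, notably the uniform ones studied by Demetrovics, F\"uredi and
Katona~\cite{DFK}; see the survey~\cite{DK}. For the worst case, however, we
are not aware of any improvement in the order of either bound
in~\eqref{eq:old}.

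In this paper, we determine the order of both $s(n)$ and $\skey(n)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, for all sufficiently large $n$,
\[
   \frac{B}{100\,n\log_2 n}\ \le\ \skey(n)\ \le\ s(n)\ \le\
   \frac{c_0\,B}{n\log_2 n}.
\]
In particular, $s(n)$ and $\skey(n)$ are both $\Theta\bigl(2^n/(n^{3/2}\log n)\bigr)$.
\end{theorem}

The factor $n\log n$ has a simple interpretation. A row has $n$ entries. In our
construction each entry is chosen among polynomially many symbols, and this
freedom suffices to make it complete about $\log n$ prescribed agreements with
other rows. A logarithmic gain of this kind is familiar from Lupanov's work on
rectifier networks~\cite{Lup}. The difficulty here is that equality is
transitive, so that rows which share a symbol with a given row also share it
with each other. The lower bound shows that for some key systems no table does
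better.

The paper proceeds as follows. Section~\ref{sec:basics} collects the
definitions. In Section~\ref{sec:links}, we reduce the construction of
Armstrong relations to a local problem about uniform hypergraphs. The main step
is Lemma~\ref{lem:link}, which finds a dense link in every large family of
meet-irreducible sets, even if their sizes vary. In
Section~\ref{sec:realize}, we solve the local problem, greedily for sparse
hypergraphs and by a random process for dense ones. These results are combined
in Section~\ref{sec:upper} to give the upper bound. The lower bound is proved
in Section~\ref{sec:lower}, which depends only on Section~\ref{sec:basics}.
Some remaining questions are discussed in Section~\ref{sec:outlook}.

\section{Basics}\label{sec:basics}

\paragraph{Sets and hypergraphs.}
Throughout, $\Omega$ is a set of size $n$ and $B=\binom{n}{\lfloor n/2\rfloor}$.
We write $\log$ for the binary and $\ln$ for the natural logarithm. A
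\emph{$u$-graph} $\cH$ is a family of $u$-element sets, called \emph{edges}, on
a vertex set $V\subseteq\Omega$. The \emph{degree} $\deg(\sigma)$ of a set
$\sigma$ is the number of edges containing it, so that
$\deg(\sigma)\le n^{u-|\sigma|}$. We call $\cH$ \emph{$\Lambda$-spread} if every
vertex has degree at most $\Lambda|\cH|/n$.

\paragraph{Closure systems.}
A \emph{closure system} is a family $\cC$ of subsets of $\Omega$ that contains
$\Omega$ and is closed under intersection. A set $F\in\cC\setminus\{\Omega\}$
is \emph{meet-irreducible} if it is not the intersection of the members of
$\cC$ that strictly contain it. We denote the family of these sets by
$\cM=\cM(\cC)$. Every member of $\cC$ is an intersection of members of $\cM$,
where the empty intersection is $\Omega$. For each $F\in\cM$, we fix an element
$a(F)\notin F$ that belongs to every member of $\cC$ strictly containing $F$.

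\paragraph{Matrices.}
We regard tables as matrices with arbitrary symbols as entries. Only the
\emph{equality pattern} of a matrix matters, that is, the partition of the rows
that each column induces. The \emph{agree set} of two different rows is the set
of columns in which they have equal entries. Repeated rows can be deleted
without changing any dependency.

A set $A$ is \emph{closed} in a matrix $M$ if $A\to b$ holds only for $b\in A$.
The dependency $A\to b$ holds precisely if $b$ lies in every agree set
containing $A$. Hence the closed sets are exactly the intersections of agree
sets. We say that $M$ \emph{represents} $\cC$ if its family of closed sets is
$\cC$. Sets of dependencies that are closed under consequence correspond
bijectively to closure systems~\cite{Arm}. Thus $s(n)$ is the least number such
that every closure system on $\Omega$ is represented by a matrix with at most
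$s(n)$ rows. The description of the closed sets gives the following standard
criterion~\cite{BDFS}.

\begin{observation}\label{obs:criterion}
A matrix represents $\cC$ if and only if all of its agree sets belong to $\cC$
and every member of $\cM(\cC)$ is an agree set.
\end{observation}

\begin{example}
Let $\Omega=\{1,2,3\}$ and $\cC=\{\emptyset,\{1\},\{2\},\{3\},\Omega\}$, so that
any two attributes determine the third. The classical construction uses one
base row and one further row for each of the three meet-irreducible sets.
However, the three rows $(0,0,0)$, $(0,1,1)$ and $(1,0,1)$ already represent
$\cC$, since every pair of them supplies a different meet-irreducible set.
\end{example}

In a matrix without repeated rows, a \emph{key} is a set of columns that is
contained in no agree set. We let $\skey(n)$ be the least number such that every
non-empty antichain $\cK$ on $\Omega$ is the family of minimal keys of a matrix
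with at most $\skey(n)$ rows. The sets containing no member of $\cK$, together
with $\Omega$, form a closure system, and any matrix representing it has $\cK$
as its family of minimal keys. Therefore $\skey(n)\le s(n)$.

\paragraph{Tail bounds.}
We use two standard inequalities; see~\cite{AS}. A binomial random variable with
mean $\mu$ is at least $a>0$ with probability at most $(e\mu/a)^a$. By the
Azuma--Hoeffding inequality, a sum of $N$ martingale differences, each bounded by
$b$ in absolute value, exceeds $a$ in absolute value with probability at most
$2\exp(-a^2/(2Nb^2))$.

\section{Admissible Matrices and Links}\label{sec:links}

In this section, we fix a closure system $\cC$ with meet-irreducible sets $\cM$.
Our aim is to show that the members of $\cM$ can be dealt with in groups, each of
which looks like a well-spread uniform hypergraph.

\begin{definition}[Admissible matrix]
A matrix with column set $\Omega$ is \emph{admissible} if all of its agree sets
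belong to $\cC$. It \emph{covers} the sets that occur as its agree sets.
\end{definition}

\begin{lemma}\label{lem:stack}
If admissible matrices with $m\ge1$ rows in total together cover $\cM$, then
$\cC$ is represented by a matrix with $m$ rows.
\end{lemma}
\begin{proof}
Let $Z$ be the intersection of all members of $\cC$. In an admissible matrix,
every column in $Z$ is constant. Rename the symbols so that all the given
matrices use the same constant in the columns of $Z$ and disjoint sets of symbols
in all other columns, and stack the matrices. Rows from different matrices have
agree set $Z\in\cC$. Now apply Observation~\ref{obs:criterion}.
\end{proof}

\begin{definition}[Links and fitting matrices]
For a family $\cF$ of subsets of $\Omega$, a set $C\subseteq\Omega$ and an integer
$t\ge1$, the \emph{link} $\cF(C,t)$ is the $t$-graph on $\Omega\setminus C$ with
edges
\[
   \{T\subseteq\Omega\setminus C \mid |T|=t \text{ and } C\cup T\in\cF\}.
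\]
A matrix whose columns are the vertices of a hypergraph $\cH$ \emph{fits} $\cH$
if each of its agree sets is an intersection of one or more edges. Its
\emph{yield} is the number of distinct edges that occur as agree sets.
\end{definition}

Since $\cC$ is closed under intersection, adding constant columns on $C$ gives
the following.

\begin{observation}\label{obs:lift}
Let $\cF\subseteq\cM$. If a matrix with $m$ rows and yield $y$ fits $\cF(C,t)$,
then some admissible matrix with $m$ rows covers at least $y$ members of $\cF$.
\end{observation}

Call a set $F$ \emph{central} if $\bigl||F|-n/2\bigr|\le n^{2/3}$. At most
$2^{n+1}\exp(-2n^{1/3})$ subsets of $\Omega$ are not central. If a family has
$pB$ members, all of the same size, then averaging gives a link of density at
least $p$. For a family that is distributed over many sizes, averaging loses a
polynomial factor. The next lemma avoids this loss for meet-irreducible sets. Its
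proof refines the random chain argument of Lubell~\cite{Lub}, and its first
assertion is a weak form of Kleitman's bound~\cite{Kle}.

\begin{lemma}\label{lem:link}
For every $t\ge1$ there is a constant $0<\gamma_t\le1/8$ such that the following
holds for large $n$. Let $\cF\subseteq\cM$ consist of $pB$ central sets. Then
$p\le2$. Moreover, if $p\ge n^{-1/2}$, then
$|\cF(C,t)|\ge\gamma_t\,p^2n^t$ for some $C\subseteq\Omega$.
\end{lemma}
\begin{proof}
Choose $0\le r<t$ such that at least $pB/t$ members of $\cF$ have size congruent
to $r$ modulo $t$, and let $L$ be an integer with $1\le L\le n^{2/3}/t$. Take a
uniformly random ordering of $\Omega$. Let $C_0$ consist of the first $r$
elements, cut the subsequent elements into consecutive blocks $T_1,T_2,\dots$ of
size $t$, and put $C_i=C_0\cup T_1\cup\dots\cup T_i$. We consider all pairs
$(i,j)$ for which $r+(i+1)t$ is the size of a central set and $i<j\le i+L$. For
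these pairs, the set $F_{ij}=C_i\cup T_j$ is contained in the set $W$ of the
first $\lfloor n/2+2n^{2/3}\rfloor$ elements.

Let $A_{ij}$ be the event that $F_{ij}\in\cF$, and let $A'_{ij}$ be the event
that, in addition, $a(F_{ij})\notin W$. Given $F_{ij}\in\cF$, the element
$a(F_{ij})$ occupies a uniformly random one of the remaining positions. There are
at least $n/3$ such positions, and at most $3n^{2/3}$ of them belong to $W$.
Hence $\Prob(A'_{ij})\ge\Prob(A_{ij})/2$. Moreover, $F_{ij}$ is uniformly
distributed among the sets of its size, of which there are at most $B$. Thus the
number $X$ of events $A'_{ij}$ that occur satisfies
\begin{equation}\label{eq:EX}
   \E X\ \ge\ \frac12\sum_{i,j}\Prob(A_{ij})\ \ge\ \frac{Lp}{2t}.
\end{equation}

Suppose that $A'_{ij}$ and $A'_{i'j'}$ both occur, where $(i,j)\ne(i',j')$ and
$i\le i'$. If $j\le i'$ or $j=j'$, then $F_{ij}\subsetneq F_{i'j'}$. In this case
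$a(F_{ij})\in F_{i'j'}\subseteq W$, which is impossible. Consequently,
\begin{equation}\label{eq:close}
   i\le i'<j \quad\text{and}\quad j'\ne j.
\end{equation}
For $t=L=1$, no two pairs satisfy~\eqref{eq:close}. Then $X\le1$, and
\eqref{eq:EX} gives $p\le2$.

Now let $t$ be arbitrary and $p\ge n^{-1/2}$. Put $L=\lceil8t/p\rceil\le10t/p$,
so that $\E X\ge4$, and let
\[
   \delta=\frac{t!}{(n/4)^t}\,\max_C|\cF(C,t)|.
\]
For fixed $(i,j)$, at most $L^2$ pairs $(i',j')$ satisfy~\eqref{eq:close}. For
such a pair, condition on $C_0,T_1,\dots,T_{i'}$ and $T_j$. This determines
$A_{ij}$ and $C_{i'}$, whereas $T_{j'}$ is a uniformly random $t$-subset of a set
of at least $n/3$ elements. Therefore
$\Prob(A_{ij}\cap A_{i'j'})\le\delta\,\Prob(A_{ij})$, and so
$\E\binom X2\le2L^2\delta\,\E X$. Since $X\le1+\binom X2$ and $\E X\ge4$, it
follows that $2L^2\delta\ge3/4$. Together with $L\le10t/p$, this proves the
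lemma.
\end{proof}

We conclude this section by making a link spread. The argument is the usual
passage to a maximal heavy core, as used for sunflowers in~\cite{ALWZ}.

\begin{lemma}\label{lem:spread}
Suppose that $|\cF(C,t)|\ge\rho n^t$, that $\Lambda>1$, and that
$\ell=\log(1/\rho)/\log\Lambda$ is smaller than $t$. Then there are a set $C'$
and an integer $u$ with $t-\ell\le u\le t$ such that $\cF(C',u)$ is
$\Lambda$-spread and has at least $\rho n^u$ edges.
\end{lemma}
\begin{proof}
In $\cF(C,t)$, choose an inclusion-maximal set $S$ with
$\deg(S)\ge\rho\Lambda^{|S|}n^{t-|S|}$; the empty set satisfies this inequality.
Since $\deg(S)\le n^{t-|S|}$, we have $|S|\le\ell$. By maximality,
$\deg(S\cup\{x\})\le\Lambda\deg(S)/n$ for every vertex $x\notin S$. Hence we can
take $C'=C\cup S$ and $u=t-|S|$.
\end{proof}

\section{Realizing Hypergraphs by Agree Sets}\label{sec:realize}

We now construct fitting matrices with a large yield per row. If no symbol occurs
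more than twice in a column, a greedy procedure suffices.

\begin{proposition}\label{prop:sparse}
Let $1\le\Lambda<n$, and let $\cH$ be a $\Lambda$-spread $u$-graph with at least
$n^2$ edges. Then some matrix with $n$ rows fits $\cH$ and has yield at least
$n^2/(16u^2\Lambda)$.
\end{proposition}
\begin{proof}
We assign distinct edges to distinct pairs of rows in such a way that
intersecting edges are assigned to disjoint pairs. Suppose that
$N<n^2/(16u^2\Lambda)$ edges have been assigned. Call a vertex \emph{full} if it
lies in at least $n/(8u)$ of them. There are at most $8u^2N/n<n/(2\Lambda)$ full
vertices, and so fewer than $|\cH|/2$ edges contain one. Since $N<|\cH|/2$, some
unassigned edge $T$ has no full vertex. The assigned edges that meet $T$ involve
fewer than $n/4$ rows. The other rows form more than $n^2/16>N$ pairs, and we
assign $T$ to one of these pairs that is still unused.

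When the procedure stops, the pairs whose edge contains a given vertex $x$ are
disjoint. In column $x$, give each of these pairs its own symbol, and give every
other row a private symbol. Each agree set is then an edge or is empty. The empty
set is the intersection of all edges because $\Lambda<n$.
\end{proof}

To gain a logarithmic factor, a symbol has to be shared by about $\log n$ rows.
The rest of this section is devoted to the following result.

\begin{proposition}\label{prop:dense}
For every $u\ge3$ there is a constant $c_u>0$ such that the following holds for
large $n$. Let $n^{-c_u}\le\rho\le1/2$ and $1\le\Lambda\le1/\rho$, and let $\cH$
be a $\Lambda$-spread $u$-graph with at least $\rho n^u$ edges. Then, for some
$m\ge2$, there is a matrix with $m$ rows that fits $\cH$ and has yield at least
\[
   c_u\,m\cdot\frac{n\log n}{\Lambda\log(1/\rho)}.
\]
\end{proposition}

We write the matrix one column at a time, by a process in the spirit of the
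R\"odl nibble~\cite{Rod}. Every pair of rows will follow a fixed Markov chain that
tries to spell out an edge. Equalizing coin flips, a device known from
probabilistic graph colouring~\cite{MoR}, keep the transition probabilities
exact, so that errors do not propagate.

\paragraph{Cleaning the hypergraph.}
By considering a random partition, we find disjoint vertex sets $V_1,\dots,V_u$
such that at least $u^{-u}|\cH|$ edges meet all of them. Keep only these edges,
and put $\alpha=\rho/(2u^{u+1})$. As long as some set $\sigma$ with $|\sigma|<u$
satisfies $0<\deg(\sigma)<\alpha n^{u-|\sigma|}$, delete all edges that contain
it. At most $u\alpha n^u\le|\cH|/(2u^u)$ edges are deleted. Let $\cG$ be the
remaining $u$-graph; from now on, degrees refer to $\cG$. Then
\begin{equation}\label{eq:clean}
   \deg(\sigma)\ge\alpha n^{u-|\sigma|}
   \quad\text{for every subset $\sigma$ of an edge of $\cG$,}
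\end{equation}
and $\cG$ is $\Lambda'$-spread for $\Lambda'=2u^u\Lambda\le1/\alpha$. Vertices of
degree zero receive columns with pairwise distinct entries, and we remove them
from the sets $V_j$.

We fix the parameters
\[
   \theta=12^{-u},\quad D=\frac1{\theta\alpha^2},\quad q^*=\frac1{\alpha n},\quad
   K=\Bigl\lfloor\frac{\ln n}{100\ln D}\Bigr\rfloor,\quad
   m=\Bigl\lfloor\frac{Kn}{20\Lambda'}\Bigr\rfloor .
\]
Here $\ln D$ is within a factor depending only on $u$ of $\log(1/\rho)$. If $c_u$
is small enough and $n$ is large, then
\begin{equation}\label{eq:param}
\begin{gathered}
   10\le K\le\ln n,\qquad D^K\le n^{0.01},\qquad D\le n^{0.001},\\
   q^*\le n^{-0.999},\qquad n^{0.99}\le m\le n\ln n .
\end{gathered}
\end{equation}
In particular $\alpha n\ge2$. By~\eqref{eq:clean}, every $(u-1)$-subset of an
edge of $\cG$ is the intersection of two edges. It follows that \emph{every}
subset of an edge of $\cG$ is an intersection of edges. Hence a matrix fits $\cH$
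as soon as each of its agree sets is contained in an edge of $\cG$.

\paragraph{The chain.}
Order the vertices so that $V_1$ comes first, then $V_2$, and so on. A
\emph{prefix of length $j$} is the intersection of an edge of $\cG$ with
$V_1\cup\dots\cup V_j$, where $0\le j\le u$. The states of the chain are the
prefixes and one further state $\dagger$. For $x\in V_j$ and a prefix $\sigma$ of
length $j-1$, put
\[
   q_x(\sigma)=\frac{\deg(\sigma\cup\{x\})}{6\deg(\sigma)},
\]
and put $q_x(\sigma)=0$ for all other states $\sigma$. By~\eqref{eq:clean}, we
have $q_x(\sigma)\le q^*$. The chain starts at $\emptyset$ and makes one step for
each vertex $x$ in turn. It moves from $\sigma$ to $\sigma\cup\{x\}$ with
probability $q_x(\sigma)$, moves to $\dagger$ with probability $2q_x(\sigma)$, and
otherwise stays at $\sigma$. Let $\omega_x$ be the expected value of $q_x$ at the
state reached just before the step for $x$.

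For a prefix $\sigma$ of length $j-1$, we have
$\sum_{x\in V_j}3q_x(\sigma)=1/2$. Thus, once at $\sigma$, the chain stays there
until any given vertex of $V_j$ with probability at least $1/2$. The transition
probabilities along a prefix telescope, and so the chain visits a given prefix
$\tau$ of length $j$ with probability between $12^{-j}\deg(\tau)/|\cG|$ and
$6^{-j}\deg(\tau)/|\cG|$. Summing over all edges $\tau$ shows that the chain ends
at an edge with probability at least $\theta$. Summing over the prefixes whose
last vertex is $x$ gives
$\theta\deg(x)/|\cG|\le\omega_x\le\deg(x)/|\cG|$. Therefore
\begin{equation}\label{eq:omega}
   q^*/D\ \le\ \omega_x\ \le\ \Lambda'/n
   \qquad\text{and}\qquad m\,\omega_x\le K/20 .
\end{equation}

\paragraph{The process.}
Take $m$ rows. Every pair of rows has a state, which is initially $\emptyset$. We
process the columns in the order fixed above. When column $x$ is reached, write
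$q_e$ for the value of $q_x$ at the current state of the pair $e$, and write
$\omega=\omega_x$. The column is \emph{regular} if every set $S$ of rows with
$1\le|S|<K$ satisfies
\begin{equation}\label{eq:regular}
   (1-K^{-2})\,m\omega^{|S|}\ \le\ \sum_{v\notin S}\ \prod_{s\in S}q_{vs}
   \ \le\ (1+K^{-2})\,m\omega^{|S|}.
\end{equation}
If the column is not regular, the process \emph{fails}. In that case no more
columns are written and, for the sake of the analysis, all pairs follow the chain
independently from this step on.

Suppose that the process has not failed and that the column is regular. Select
each $K$-set $Q$ of rows independently with probability
\[
   p_Q=\frac{2\,(K-2)!}{m^{K-2}\,\omega^{\binom K2-1}}\ \prod_{e\subseteq Q}q_e ,
\]
where the product runs over the pairs in $Q$. To sum $p_Q$ over all $Q$ that
contain a given set of rows, add the other rows one at a time and
apply~\eqref{eq:regular} at each step. Since $0.9\le(1-K^{-2})^K$ and
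$(1+K^{-2})^K\le1.11$, we obtain for every pair $e$ and every triple $S$ that
\begin{equation}\label{eq:marginals}
   1.8\,q_e\le\sum_{Q\supseteq e}p_Q\le2.3\,q_e
   \qquad\text{and}\qquad
   \sum_{Q\supseteq S}p_Q\le\frac{3K(q^*)^3}{m\omega^2}\le\frac{3KD^2q^*}{m}.
\end{equation}
In particular, $p_Q\le1$. By \eqref{eq:omega}, \eqref{eq:regular} and
\eqref{eq:marginals}, every row $v$ satisfies
\[
   \sum_{Q\ni v}p_Q\ \le\ \frac{2.3}{K-1}\sum_{v'\ne v}q_{vv'}\ \le\ 0.13 .
\]

From every selected set, remove the rows that also lie in another selected set.
We call the resulting disjoint sets \emph{classes}. In column $x$, give each class
its own symbol and every other row a private symbol. Let $P_e$ be the probability,
given the past, that the pair $e$ lies in a class. This happens if some
$Q\supseteq e$ is selected and no other selected set meets $e$. Hence
$P_e\ge1.8\,q_e(1-0.26)$, and so
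\[
   q_e\le P_e\le2.3\,q_e .
\]
We then update the states with independent coins. Let $\sigma$ be the state of
$e$.
\begin{itemize}
\item If $e$ lies in a class, it moves to $\sigma\cup\{x\}$ with probability
      $q_e/P_e$, and to $\dagger$ otherwise.
\item If $e$ lies in no class, it moves to $\dagger$ with probability
      $(3q_e-P_e)/(1-P_e)\le4q^*$, and stays at $\sigma$ otherwise.
\end{itemize}

A pair can lie in a class only if $q_e>0$. By induction, as long as the process
has not failed, a pair in a state $\sigma\ne\dagger$ agrees on exactly $\sigma$
among the columns written so far. A pair in state $\dagger$ agrees on a prefix and
never agrees again. Thus, if the process does not fail, its matrix fits $\cH$.

\begin{lemma}\label{lem:step}
Put $\xi=n^{-1.9}$. At every step, conditionally on the past and whether or not
the process has failed, the following statements hold.
\begin{enumerate}
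\item The state of each pair moves according to the chain.
\item Two given distinct pairs both change state with probability at most $\xi$.
\item For a given set $S$ of fewer than $K$ rows, the probability that more than
      $n^{0.1}$ pairs meeting $S$ change state is at most $2^{-n^{0.1}/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that the column is written. A pair moves to $\sigma\cup\{x\}$ with
probability $q_e$ and changes state with probability $3q_e$, which proves (1).

Toss the coins of the second update rule in advance for all pairs, independently
of the selection. A pair can change state only if it lies in a selected set or its
coin succeeds. Two distinct pairs span at least three rows, so
by~\eqref{eq:marginals} they lie in a common selected set with probability at most
$3KD^2q^*/m$. In every other case in which both change, two independent events are
responsible, and these cases have total probability at most $(3q^*+4q^*)^2$. Now
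(2) follows from~\eqref{eq:param}.

At most $K^2$ pairs meeting $S$ lie in a class. The number of other changes is
dominated by a binomial variable with mean $4mKq^*\le n^{0.01}$, and the binomial
tail bound gives (3).

After failure, the pairs change independently, each with probability at most
$3q^*$, and the same estimates apply.
\end{proof}

\begin{lemma}\label{lem:regular}
The process fails with probability $o(1)$.
\end{lemma}
\begin{proof}
Fix a column $x$ and a set $S$ of rows with $1\le|S|<K$. Let $N<n$ be the number
of columns before $x$. For $0\le i\le N$, let $\varphi_i(\sigma)\in[0,1]$ be the
expected value of $q_x/q^*$ at the state after $N$ steps, for the chain started in
state $\sigma$ after $i$ steps. Denote by $\sigma_i(e)$ the state of the pair $e$
after $i$ steps, and put
\[
   Y_i=\sum_{v\notin S}\ \prod_{s\in S}\varphi_i(\sigma_i(vs)).
\]
Then $(q^*)^{|S|}Y_N$ is the sum in~\eqref{eq:regular}, while
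$Y_0=(m-|S|)(\omega_x/q^*)^{|S|}$. By \eqref{eq:param} and~\eqref{eq:omega}, we
have $m(\omega_x/q^*)^{|S|}\ge mD^{-K}\ge n^{0.98}$. Hence~\eqref{eq:regular}
holds whenever $|Y_N-Y_0|\le2n^{0.8}$.

Let $\E_i$ denote expectation conditional on everything before step $i$. We first
bound $\E_iY_i-Y_{i-1}$. For fixed $v$, compare the joint law of the new states of
the pairs $vs$, $s\in S$, with the product of its marginals. Under either law, two
given pairs both change with probability at most $\xi$. Thus the outcomes with at
least two changes have total probability at most $K^2\xi/2$ under either law. The
probability of an outcome with exactly one change is the marginal probability of
that change, minus the probability that it occurs together with another change.
These corrections sum to at most $K^2\xi$ under either law. The discrepancy at the
outcome with no change is at most the sum of all other discrepancies. So the two
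laws have $\ell_1$-distance at most $6K^2\xi$. By Lemma~\ref{lem:step}(1), under
the product law the term of $v$ in $Y_i$ has expectation equal to the term of $v$
in $Y_{i-1}$. Consequently,
\[
   \sum_{i=1}^N|\E_iY_i-Y_{i-1}|\ \le\ 6nmK^2\xi\ \le\ n^{0.2}.
\]

Next, let $Y_i^\circ$ be the value that $Y_i$ would take if no state changed at
step $i$. This value is determined by the past. Put $Y_i'=Y_i$ if at most
$n^{0.1}$ pairs meeting $S$ change at step $i$, and $Y_i'=Y_i^\circ$ otherwise.
Then $|Y_i'-Y_i^\circ|\le n^{0.1}$, and so the martingale differences
$Y_i'-\E_iY_i'$ are bounded by $2n^{0.1}$. Their sum exceeds $n^{0.8}$ in absolute
value with probability at most $2\exp(-n^{0.4}/8)$. By Lemma~\ref{lem:step}(3), we
have $|\E_iY_i'-\E_iY_i|\le m2^{-n^{0.1}/2}$, and $Y_i'=Y_i$ holds for all $i$
except with probability at most $n2^{-n^{0.1}/2}$.

In summary, $|Y_N-Y_0|\le2n^{0.8}$ except with probability
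$\exp(-\Omega(n^{0.1}))$. There are at most $nm^K=\exp(O(\ln^2n))$ choices for $x$
and $S$, and a union bound completes the proof.
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Lemma~\ref{lem:step}(1), the expected number of pairs whose final state is an
edge is at least $\theta\binom m2$. Two distinct pairs can both end at a given
edge only if they both change state at each of its $u$ columns. By
Lemma~\ref{lem:step}(2), this has probability at most $\xi^u$. Since $u\ge3$, the
expected number of such coincidences is at most
\[
   m^4n^u\xi^u\le m^4n^{-2.7}=o(m^2).
\]
Thus the expected number of distinct edges among the final states is at least
$(\theta/2-o(1))m^2$. By Lemma~\ref{lem:regular}, the runs that fail contribute
only $o(m^2)$ to this expectation. Hence some run does not fail and produces a
fitting matrix with yield at least $\theta m^2/4$. Finally, $m$ is at least a
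positive constant, depending only on $u$, times
$n\log n/(\Lambda\log(1/\rho))$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We now cover the meet-irreducible sets greedily. The yield per row decreases as
the uncovered family shrinks, but slowly enough for the total number of rows to be
dominated by the first steps.

\begin{theorem}\label{thm:upper}
Every closure system on $n$ attributes is represented by a matrix with
$O(B/(n\log n))$ rows.
\end{theorem}
\begin{proof}
Let $n$ be large and let $\cC$ be a closure system. If $\cM=\emptyset$, one row
suffices. Otherwise, by Lemma~\ref{lem:stack}, it is enough to cover $\cM$ by
admissible matrices. Let $\cF$ be the family of central members of $\cM$ that are
not yet covered, and put $p=|\cF|/B$. By Lemma~\ref{lem:link}, we always have
$p\le2$. Let $\varepsilon=\frac13\min\{1,c_3,\dots,c_{11}\}$, with $c_u$ as in
Proposition~\ref{prop:dense}. We proceed in three stages.

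\emph{Stage 1: $p\ge n^{-\varepsilon}$.} Put $\rho=\gamma_{11}p^2$ and
$\Lambda=\rho^{-1/8}$, so that $n^{-3\varepsilon}\le\rho\le1/2$. By
Lemma~\ref{lem:link}, some link $\cF(C,11)$ has at least $\rho n^{11}$ edges. By
Lemma~\ref{lem:spread}, there is a $\Lambda$-spread link $\cF(C',u)$ with
$3\le u\le11$ and at least $\rho n^u$ edges. Moreover,
$\Lambda\log(1/\rho)=O(\rho^{-1/4})=O(p^{-1/2})$. Thus
Proposition~\ref{prop:dense} and Observation~\ref{obs:lift} give an admissible
matrix that covers at least $c\sqrt p\,n\log n$ members of $\cF$ per row, where
$c>0$ is an absolute constant. Remove these members from $\cF$ and repeat.

Share the rows of each matrix equally among the members that it removes. When the
$j$th member from the end of this stage is removed, we have $pB\ge j$. Hence the
number of rows used in this stage is at most
\[
   \sum_{1\le j\le2B}\frac{\sqrt{B/j}}{c\,n\log n}\ \le\ \frac{3B}{c\,n\log n}.
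\]

\emph{Stage 2: $n^{-2}\le p<n^{-\varepsilon}$.} Put
$t=\lceil8/\varepsilon\rceil+6$. For some $k$, the family $\cF$ contains at least
a fraction $n^{-3}$ of all $k$-sets. Averaging over the $(k-t)$-sets $C$, we find
one with
\[
   |\cF(C,t)|\ \ge\ n^{-3}\binom{n-k+t}{t}\ \ge\ n^{t-4}.
\]
Apply Lemma~\ref{lem:spread} with $\rho=n^{-4}$ and $\Lambda=n^{\varepsilon/2}$.
We obtain a $\Lambda$-spread link $\cF(C',u)$ with $6\le u\le t$ and at least
$n^{u-4}\ge n^2$ edges. Proposition~\ref{prop:sparse} and
Observation~\ref{obs:lift} give an admissible matrix that covers
$\Omega(n^{1-\varepsilon/2})$ members of $\cF$ per row. Again we remove them and
repeat. This stage starts with fewer than $Bn^{-\varepsilon}$ sets, and so it uses
$O(Bn^{-1-\varepsilon/2})$ rows.

\emph{Stage 3: $p<n^{-2}$.} Including those that are not central, only $O(B/n^2)$
members of $\cM$ remain uncovered. Each of them is covered by an admissible matrix
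with two rows.

In total, the three stages use $O(B/(n\log n))$ rows.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The equality pattern of a matrix with $m\le2^n$ rows can be written down with
$mn^2$ bits, and this is the source of the lower bound in~\eqref{eq:old}. In this
section, we choose key systems for which the relevant part of the pattern has a
description with only $O(mn\log n)$ bits. Throughout, $k=\lfloor n/2\rfloor$.

\begin{definition}[Shadow]
For $1\le j\le k$, the \emph{$j$th shadow} of a matrix is the family of all
$(k-j)$-sets that are contained in one of its agree sets.
\end{definition}

We begin by finding sparse families that no small matrix with a large shadow can
avoid.

\begin{lemma}\label{lem:bad}
For large $n$, there are families $\cB_j$ of $(k-j)$-subsets of $\Omega$, for
$1\le j\le k$, with the following properties.
\begin{enumerate}
\item At least $B/2$ of the $k$-sets contain no member of any $\cB_j$.
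\item If a matrix has $m\le2^n$ rows and its $j$th shadow is disjoint from
      $\cB_j$, then this shadow has at most $2n^{2j+2}m$ members.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each $(k-j)$-set into $\cB_j$ independently with probability $n^{-2j}$. A
given $k$-set contains a chosen set with probability at most
$\sum_{j\ge1}k^jn^{-2j}\le1/n$. By Markov's inequality, (1) fails with probability
at most $2/n$.

There are at most $m^{mn}\le2^{mn^2}$ equality patterns on $m\le2^n$ rows. If the
$j$th shadow of a fixed pattern has more than $2n^{2j+2}m$ members, then it is
disjoint from $\cB_j$ with probability at most $e^{-2mn^2}$. Hence (2) fails with
probability at most $k\sum_{m\ge1}(2/e^2)^{mn^2}=o(1)$.
\end{proof}

Fix such families, and call a $k$-set \emph{clean} if it contains no member of any
$\cB_j$. For a non-empty family $\cF$ of clean sets, let $\cK(\cF)$ be the
antichain of minimal sets that are contained in no member of $\cF$.

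For the next two lemmas, let $M$ be a matrix with $m\le B$ distinct rows whose
family of minimal keys is $\cK(\cF)$. The subsets of the agree sets of $M$ are then
precisely the subsets of the members of $\cF$. It follows that
\begin{equation}\label{eq:top}
   \text{all agree sets have size at most $k$, and those of size $k$ form
   exactly $\cF$.}
\end{equation}
Moreover, the $j$th shadow of $M$, and of any matrix formed by some of its rows,
is disjoint from $\cB_j$.

\begin{definition}[Popular sets and exceptional rows]
Let $1\le j\le k$. A $(k-j)$-set $A$ is \emph{popular} if at least $3n^{16j}$ rows
of $M$ agree with some other row on all of $A$. Two rows are
\emph{$j$-neighbours} if their agree set contains a $(k-j)$-set that is not
popular. A row is \emph{exceptional} if, for some $j$, it has more than $n^{36j}$
$j$-neighbours.
\end{definition}

\begin{lemma}\label{lem:rare}
There are at most $8B/n^4$ popular sets, at most $8B/n^3$ members of $\cF$ that
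contain a popular set, and at most $18B/n^4$ exceptional rows.
\end{lemma}
\begin{proof}
Fix $j$, and let $A$ be a popular $(k-j)$-set. Agreement on $A$ is an equivalence
relation on the rows, and a class of size $h\ge2$ contains at least $h/3$ disjoint
pairs. Hence there are at least $n^{16j}$ disjoint pairs of rows that agree on
$A$. Keep each row independently with probability $n^{-8j}$. Then $A$ belongs to
the $j$th shadow of the kept rows with probability at least $1-e^{-1}>1/2$. On the
other hand, by Lemma~\ref{lem:bad}(2), the expected size of this shadow is at most
$2n^{2j+2}\cdot n^{-8j}m$. Thus there are at most $4n^{2-6j}B$ popular
$(k-j)$-sets. Each of them lies in at most $n^j$ sets of size $k$. Summing over
$j$ gives the first two bounds.

A $(k-j)$-set that is not popular is contained in the agree sets of at most
$9n^{32j}/2$ pairs of rows. Hence there are at most $9n^{32j}B/2$ pairs of
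$j$-neighbours, and at most $9Bn^{-4j}$ rows have more than $n^{36j}$
$j$-neighbours. Summing over $j$ gives the last bound.
\end{proof}

The next lemma is the key step. We reconstruct the equality pattern by merging
classes of rows. Only $mn$ merges can take place altogether, and each of them
costs $O(\log n)$ bits.

\begin{lemma}\label{lem:code}
The family $\cF$ can be encoded with at most $38\,mn\log n+m+O(B/n^2)$ bits, by a
code whose decoding procedure depends only on $n$.
\end{lemma}
\begin{proof}
Number the rows so that the exceptional ones come first. Let $\cF'$ consist of the
members of $\cF$ that contain a popular set. The code starts with a header that
gives $m$, the list of popular sets, the list $\cF'$, the number of exceptional
rows, and the equality pattern of the exceptional rows. By Lemma~\ref{lem:rare},
the header takes $O(B/n^2)$ bits.

The encoder and the decoder both maintain a \emph{current pattern}, which consists
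of one partition of the rows for each column. Initially, the exceptional rows are
partitioned as in $M$, and every other row is a class by itself. Each partition
will always refine the corresponding partition of $M$. Thus the current agree set
of two rows is always contained in their agree set in $M$.

By~\eqref{eq:top}, we can choose for each $F\in\cF\setminus\cF'$ a pair of rows
whose agree set in $M$ is $F$. If both rows are exceptional, their current agree
set is already $F$. Otherwise, assign the pair to one of its rows that is not
exceptional.

Go through the non-exceptional rows $r$ in order, and for each $r$ through the
pairs $\{r,r'\}$ assigned to it. Let $F$ be the agree set of this pair in $M$, and
let $A\subseteq F$ be its current agree set. Put $j=|F\setminus A|$. If $j=0$,
nothing is written. If $j\ge1$, call a row a \emph{candidate} if its current agree
set with $r$ has size $k-j$ and is not popular. Given $r$ and $j$, the decoder can
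list the candidates. The row $r'$ is one of them, because $F\notin\cF'$. Every
candidate is a $j$-neighbour of $r$, and so there are at most $n^{36j}$
candidates. We write $j$ in unary, the $j$ columns in $F\setminus A$, and the
position of $r'$ in the list of candidates. This takes at most
\[
   (j+1)+j\lceil\log n\rceil+\lceil36j\log n\rceil\ \le\ 38j\log n
\]
bits. Both sides then merge the classes of $r$ and $r'$ in each column of
$F\setminus A$. The current pattern still refines that of $M$, and the current
agree set of $r$ and $r'$ is now $F$. After the last pair assigned to $r$, we write
$0$ in unary, which takes one bit.

Every merge reduces the number of classes in one column, so the values of $j$ sum
to at most $mn$. This gives the stated length.

At the end, every member of $\cF\setminus\cF'$ is a current agree set. Conversely,
by~\eqref{eq:top}, a current agree set of size $k$ is an agree set of $M$ and
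belongs to $\cF$. Hence the decoder obtains $\cF$ as the union of $\cF'$ and the
family of current agree sets of size $k$.
\end{proof}

We now prove the main result of this section.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, we have $\skey(n)>B/(100\,n\log n)$.
\end{theorem}
\begin{proof}
Assume the contrary. By Lemma~\ref{lem:code}, every non-empty family of clean sets
then has a code with at most $0.39B$ bits. There are fewer than $2^{0.39B+1}$ such
codes, whereas Lemma~\ref{lem:bad}(1) provides at least $2^{B/2}-1$ such families.
This is a contradiction.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with $\skey(n)\le s(n)$ and
$B=\Theta(2^n/\sqrt n)$, prove Theorem~\ref{thm:main}.

\section{Discussion and Outlook}\label{sec:outlook}

We have determined, up to a constant factor, how many rows an Armstrong relation
needs in the worst case. Prescribing all functional dependencies turns out to cost
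only a constant factor more than prescribing the minimal keys. Several questions
remain.

\paragraph{The constant.}
We made no attempt to optimize the constants, and $c_0$ is very large. We do not
know whether $s(n)\,n\log n/B$ converges, or whether $s(n)/\skey(n)$ tends to one.

\paragraph{Keys of a single size.}
The proof of Lemma~\ref{lem:rare} uses excluded sets of many different sizes. If
all minimal keys have the same size, then every smaller set may occur as an agree
set, and that argument no longer applies. Counting still gives a lower bound of
order $B/n^2$ for this restricted problem, and Theorem~\ref{thm:upper} gives an
upper bound of order $B/(n\log n)$. It would be interesting to close this gap.

\paragraph{Explicit examples.}
The key systems in Theorem~\ref{thm:lower} are obtained by a random choice and a
counting argument. A matrix with $m$ rows has at most $\binom m2$ agree sets, so
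explicit key systems that need $\Omega(\sqrt B)$ rows are easy to give. Can one
describe explicit key systems that need $2^{(1-o(1))n}$ rows?

\end{document}
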